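\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\Map}{\operatorname{Map}}
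\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Pre}{\operatorname{PreCat}}
\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator*{\colim}{colim}

\title[Approximate units, higher coefficients and cyclic symmetry]
{The Kontsevich--Soibelman conjecture with approximate units, higher coefficients and cyclic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kontsevich and Soibelman conjectured, and Efimov proved over a field, that an $A_\infty$-category can be recovered from products defined only on transversal sequences of objects. Their hypothesis is that every object is quasi-isomorphic to objects in general position. Floer theory does not provide such quasi-isomorphisms once the action filtration is remembered, and the linear setting excludes Floer homotopy types.

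We prove that pre-categories enriched in any presentably symmetric monoidal $\infty$-category have a universal completion. With filtered stable coefficients it suffices that objects can be \emph{approximated} by objects in general position. Completion is an equivalence between the homotopy theories of pre-categories and of categories.

We also prove that, over any field, strictly cyclic pre-categories are classified by proper Calabi--Yau categories. In positive characteristic they cannot always be replaced by strictly cyclic categories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Floer theory assigns a complex to a transversal pair of Lagrangian submanifolds, and a higher product to a transversal sequence of them. It does not directly assign anything to a pair $(L,L)$. Kontsevich and Soibelman \cite{KS1} called such a partial structure an $A_\infty$-pre-category if it has the \emph{extension property}: each object is quasi-isomorphic to objects which are transversal to any prescribed finite family of transversal sequences. They predicted that no information is missing from it.

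\begin{conj}[\cite{KS1}]\label{conj}
Over a graded commutative ring, $A_\infty$-pre-categories and unital $A_\infty$-categories have the same quasi-equivalence classes.
\end{conj}

Efimov \cite{E} proved this for essentially small pre-categories over a field, using minimal models and obstruction theory.

The purpose of the conjecture is to say that transversal polygons determine the Fukaya category. However, polygons carry three kinds of information which it does not reach. First, they have areas. If these are recorded, by a filtration or by working over the Novikov \emph{ring}, then a continuation element to a nearby Lagrangian is invertible only up to a small error, and it no longer gives the extension property. Second, polygons form moduli spaces, which leads to coefficients in ring spectra \cite{La,AB}. Third, the count of polygons is invariant under rotation.

Our main result deals with the first two points together. A \emph{base} is a presentably symmetric monoidal $\infty$-category $\cV$ with a scale, which measures how far a map is from being invertible (Definition \ref{base}). Any $\cV$ is a base for the trivial scale. Almost modules over the Novikov ring, and filtered complexes or spectra modulo ephemeral ones, are bases with a non-trivial scale. In a $\cV$-pre-category we require only that, for each $\ep>0$, each object admits $\ep$-quasi-isomorphisms to objects in general position. Functors have to be continuous with respect to this parameter. For the trivial scale we recover the usual quasi-isomorphisms and the functors preserving them.

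\begin{theo}\label{intro_main}
Let $\cV$ be a base. Every $\cV$-pre-category $\cC$ admits a functor $\cC\to\widehat\cC$ to a $\cV$-enriched $\infty$-category with the same objects, such that:

1) $\cC(X,Y)\to\widehat\cC(X,Y)$ is an equivalence for every transversal pair;

2) every functor from $\cC$ to a $\cV$-enriched $\infty$-category extends to $\widehat\cC$, uniquely up to a contractible space of choices.

After quasi-equivalences are inverted, $\cC\mapsto\widehat\cC$ becomes an equivalence between the $\infty$-categories of $\cV$-pre-categories and of $\cV$-enriched $\infty$-categories.
\end{theo}

Thus a filtered or spectral category is determined, together with the functors out of it, by its transversal part on any sufficiently dense family of objects (Corollary \ref{reconstruct}). The passage to almost modules cannot be avoided: over the Novikov ring itself uniqueness fails (Example \ref{metric}).

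The closest earlier method is the localization of a directed category at continuation elements. It is due to Abouzaid and Seidel, see \cite{Se2}, and was developed by Ganatra, Pardon and Shende \cite{GPS1,GPS2}. Hanlon \cite{Ha} and Morimura \cite{Mo} compare it with pre-categories, and Oh and Tanaka \cite{OT} establish its universal property. For the trivial scale our completion is a localization of this kind, and the computation of morphisms as a colimit follows \cite{GPS1}. For a non-trivial scale there may be no quasi-isomorphisms to invert. We then force certain Cauchy sequences of objects to converge, using the ideas of almost ring theory \cite{GR}. Filtered Fukaya categories have been constructed by geometric means in \cite{Fu,BCZ,Am,AGV}. Theorem \ref{intro_main} adds a general existence statement and a universal property. Units in unenriched semi-Segal spaces were treated by Harpaz \cite{Hp}.

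We prove no analytic statement. In particular, we do not construct the moduli data for a spectral Fukaya category; the theorem says that it suffices to construct them for transversal sequences. The case $\cV=D(k)$ is a derived form of Conjecture \ref{conj}, and we do not discuss complexes which are not flat.

Our second result concerns rotation. A pre-category is \emph{cyclic} if its transversal sequences are the orderings of certain sets of distinct objects, and its products are strictly invariant under rotation with respect to a perfect pairing.

\begin{theo}\label{intro_cy}
Over any field $k$, quasi-equivalence classes of cyclic $A_\infty$-pre-categories of degree $d$ are in bijection with equivalence classes of proper Calabi--Yau $A_\infty$-categories of degree $d$. Every such class contains a strictly cyclic $A_\infty$-category if and only if $k$ has characteristic zero.
\end{theo}

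So the literal cyclic analogue of Conjecture \ref{conj} is false in positive characteristic, while pre-categories give strictly cyclic models in all characteristics. The existence of strictly cyclic categories in characteristic zero is due to Kontsevich and Soibelman \cite[Section 10.2]{KS2}, and we follow their Darboux argument. Geometric Calabi--Yau structures on Fukaya categories were constructed by Ganatra \cite{Ga}. Our observation is that transversality makes the cyclic groups act freely, which replaces division by their orders. Free actions play a similar role in \cite{RS}.

The plan of the paper is the following.

Section \ref{prelim} introduces bases, enriched pre-categories and their envelopes, and gives examples.

Section \ref{main} contains the proof of Theorem \ref{intro_main}. In Subsection \ref{countable} we formulate its countable case. In Subsection \ref{cones} we compute morphisms into an object in general position. Main Lemma, in Subsection \ref{main_lemma}, replaces each object by a sequence of such objects. The completion is built from these sequences in Subsection \ref{completion}, and the proof ends in Subsection \ref{proof}.

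Section \ref{cyclic} contains the proof of Theorem \ref{intro_cy}. It is independent of Section \ref{main} and uses the theorem of \cite{E}.

\section{Preliminaries on enriched pre-categories}
\label{prelim}

\subsection{Bases}

Let $\cV$ be a presentably symmetric monoidal $\infty$-category with unit $\one$. By a $\cV$-module we mean a module over $\cV$ in presentable $\infty$-categories. A functor of modules is \emph{linear} if it preserves colimits and tensors. We write $\uHom$ for the $\cV$-valued morphism objects in a module.

\begin{defi}\label{base}
A \emph{scale} on $\cV$ is a symmetric monoidal functor $(\R,\le,+)\to\cV$, $a\mapsto\one(a)$, such that
\begin{equation}\label{continuity}
\colim_{a<0}\one(a)\longrightarrow\one
\end{equation}
is an equivalence. The constant functor is the \emph{trivial} scale. A \emph{base} is a category $\cV$ with a scale, such that $\cV$ is stable or the scale is trivial.
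\end{defi}

If $\cV$ is stable, then any symmetric monoidal functor $\R\to\cV$ becomes a scale in the quotient by the localizing ideal generated by the cone of \eqref{continuity}. There are two main examples. The first is the category of $\R$-indexed diagrams of complexes or spectra, with Day convolution. The second is $D(\Lambda_0)$, where $\Lambda_0$ is the Novikov ring with parameter $q$ and $\one(a)=q^{-a}\Lambda_0$. In this case the quotient is the derived category $D(\Lambda_0)^a$ of almost modules.

Fix a base $\cV$. For an object $A$ of a $\cV$-module, put $A(a)=\one(a)\otimes A$, and denote by $\theta^\ep:A\to A(\ep)$ the natural map. If $\cV$ is stable, we say that $A$ is \emph{$\ep$-null} if this map is null-homotopic, and that a morphism is an \emph{$\ep$-equivalence} if its cone is $\ep$-null. For the trivial scale, an $\ep$-equivalence means an equivalence. The two definitions agree when both apply.

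\begin{lemma}\label{epsilon}
1) If two of the maps $f$, $g$, $gf$ are an $\ep$-equivalence and an $\ep'$-equivalence, then the third is an $(\ep+\ep')$-equivalence.

2) A sequential limit or colimit of $\ep$-equivalences is a $2\ep$-equivalence.

3) A map which is an $\ep$-equivalence for all $\ep>0$ is an equivalence.

4) Linear functors and the functors $\uHom(-,M)$ preserve $\ep$-equivalences.

5) If $A\to B$ is an $\ep$-equivalence in $\cV$ and $b:\one\to B$ is a map, then $\theta^\ep b$ lifts to $A(\ep)$.
\end{lemma}

\begin{proof}
We may assume that $\cV$ is stable. Let $A\to B\to C$ be a cofibre sequence with $A$ $\ep$-null and $C$ $\ep'$-null. Then $\theta^{\ep'}:B\to B(\ep')$ factors through $A(\ep')$, so $B$ is $(\ep+\ep')$-null. This gives 1). Sums and products of $\ep$-null objects are $\ep$-null. A sequential colimit is the cone of a map between sums, and dually for limits, which gives 2). If $A$ is $\ep$-null for all $\ep$, then $A\simeq\colim_n A(-1/n)$ has null transition maps, and hence $A=0$. The functors in 4) are exact and compatible with $\theta^\ep$. In 5), the image of $\theta^\ep b$ in the cone vanishes.
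\end{proof}

We will often use 2) and 3) together: \emph{a sequential limit or colimit of $\ep_n$-equivalences is an equivalence if $\ep_n\to0$.}

\subsection{Enriched categories}

By a \emph{$\cV$-category} we mean a categorical algebra in the sense of Gepner and Haugseng \cite{GH} whose objects form a set. They form an $\infty$-category $\Cat_\cV$. Inverting the fully faithful and essentially surjective functors gives the usual $\infty$-category of $\cV$-enriched $\infty$-categories \cite[Theorem 5.3.17]{GH}. We use the following standard facts.

(E1) \cite{GH}. The $\cV$-categories with a fixed set of objects $S$ are the algebras over a planar operad with colours $S\times S$. It has one operation $((x_0,x_1),\dots,(x_{m-1},x_m))\to(x_0,x_m)$ for each sequence $x_0,\dots,x_m$, $m\ge0$. Categories can be pulled back along maps of sets. A diagram of $\cV$-categories has a colimit with the expected set of objects if the homotopy colimit of its sets of objects is discrete, which will always be the case below. Filtered colimits are computed on objects and on morphism objects.

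(E2) \cite{Hi,He,BM}. A $\cV$-category $\cA$ has a $\cV$-module of presheaves $\cP(\cA)$, in which limits, colimits and tensors are computed pointwise. It is generated by the presheaves $h_Y=\cA(-,Y)$, and $\uHom(h_Y,M)=M(Y)$. Linear functors from $\cP(\cA)$ to a module are the same as $\cV$-functors from $\cA$ to it, naturally in $\cA$. A functor $F$ induces a linear functor $F_!$ with $F_!h_Y=h_{FY}$, whose right adjoint is the restriction $F^*$. In particular, $\cP$ takes colimits of $\cV$-categories to limits along restriction functors.

A morphism $w:X\to Y$ is a map $\one\to\cA(X,Y)$. It induces $h_w:h_X\to h_Y$.

\begin{lemma}\label{one_side}
Suppose that $\cA(w,Z)$ is an $\ep$-equivalence for $Z=X$ and for $Z=Y$. Then $h_w$ is a $2\ep$-equivalence. Consequently, for any functor $F:\cA\to\cB$ the map $h_{Fw}$ and all maps $\cB(Fw,Z)$, $\cB(Z,Fw)$ are $2\ep$-equivalences.
\end{lemma}

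\begin{proof}
For the trivial scale the hypothesis gives an inverse of $w$. In the stable case, let $N$ be the cone of $h_w$. The objects $\uHom(N,h_X)$ and $\uHom(N,h_Y)$ are $\ep$-null, so $\uHom(N,N)$ is $2\ep$-null. Applying this to $\id_N$, we see that $N$ is $2\ep$-null. The last assertion follows from Lemma \ref{epsilon}, 4).
\end{proof}

\subsection{Pre-categories}

A $\cV$-category $\cD$ with objects $[n]=\{0,\dots,n\}$ is \emph{directed} if the units $\one\to\cD(i,i)$ are equivalences and $\cD(i,j)$ is initial for $i>j$. Denote by $\Dir_n$ the $\infty$-category of these, with functors which are the identity on objects.

\begin{lemma}\label{directed}
The category $\Dir_n$ is equivalent to the category of algebras over the full suboperad on the colours $(i,j)$, $i<j$. Its inclusion into the $\cV$-categories with objects $[n]$ has a right adjoint $\cD\mapsto\cD^<$, and $\cD^<(i,j)=\cD(i,j)$ for $i<j$.
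\end{lemma}

\begin{proof}
Let $\iota$ be the inclusion of this suboperad. The operadic left Kan extension $\iota_!$ is computed at $(i,j)$ by a colimit over the strictly increasing chains from $i$ to $j$, ordered by coarsening. This poset has a terminal object if $i<j$, consists of the empty chain if $i=j$, and is empty if $i>j$. Hence $\iota_!$ is fully faithful with image $\Dir_n$, and $\cD^<=\iota_!\iota^*\cD$.
\end{proof}

A \emph{transversality structure} on a set $S$ is a set $T$ of non-empty finite sequences in $S$ which contains all sequences of length one and is closed under passing to non-empty subsequences. We regard $T$ as a semi-simplicial set.

\begin{defi}
A \emph{non-unital $\cV$-pre-category} $\cC$ consists of a transversality structure $T$ and an object $(\cC_\sigma)$ of
\[
\lim_{\sigma:[n]\to T}\Dir_n .
\]
A \emph{non-unital functor} $\cC\to\cC'$ consists of a map $F:T\to T'$ and a compatible family of maps $\cC_\sigma\to\cC'_{F\sigma}$.
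\end{defi}

By Lemma \ref{directed}, this amounts to objects $\cC(X,Y)\in\cV$ for transversal pairs and coherently associative products for transversal sequences, exactly as in \cite{KS1}. We regard a $\cV$-category $\cA$ as a non-unital pre-category in which all sequences are transversal and $\cA_\sigma=(\sigma^*\cA)^<$.

For a map of semi-simplicial sets $K\to T$, define the \emph{envelope}
\[
U(K)=\colim_{\sigma:[n]\to K}\cC_\sigma\ \in\ \Cat_\cV .
\]
Its objects are the vertices of $K$, and $U$ commutes with filtered colimits in $K$. Lemma \ref{directed} gives
\begin{equation}\label{envelope}
\Map_{\Cat_\cV}(U(T),\cA)\simeq\{\text{non-unital functors }\cC\to\cA\}.
\end{equation}

\begin{defi}
Let $(X,Y)$ be transversal. A morphism $w:\one\to\cC(X,Y)$ is an \emph{$\ep$-quasi-isomorphism} if the maps
\[
\cC(Z,X)\to\cC(Z,Y),\qquad \cC(Y,Z')\to\cC(X,Z')
\]
are $\ep$-equivalences whenever $(Z,X,Y)$, respectively $(X,Y,Z')$, is transversal.

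We call $\cC$ a \emph{$\cV$-pre-category} if it has the \emph{approximate extension property}: for each finite family of transversal sequences $\sigma_i$, each object $X$ and each $\ep>0$, there is an $\ep$-quasi-isomorphism $X\to X_+$ such that all sequences $(\sigma_i,X_+)$ are transversal.
\end{defi}

\begin{defi}
A \emph{functor} of $\cV$-pre-categories is a non-unital functor which is \emph{continuous}: for each $\delta>0$ there is $\ep>0$ such that it takes $\ep$-quasi-isomorphisms to $\delta$-quasi-isomorphisms. We obtain an $\infty$-category $\Pre_\cV$.

A functor is a \emph{quasi-equivalence} if it induces equivalences on the morphism objects of transversal pairs and is dense. Density means that, for each $\ep>0$, each object of the target is joined to an object of the image by a zigzag of $\ep_i$-quasi-isomorphisms with $\sum\ep_i\le\ep$.
\end{defi}

By Lemma \ref{one_side}, functors between $\cV$-categories are continuous. So we have a functor $\Cat_\cV\to\Pre_\cV$. For the trivial scale, the quasi-equivalences of $\cV$-categories are the fully faithful and essentially surjective functors.

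In \cite{KS1} objects are required to exist on both sides of the $\sigma_i$. Pre-categories with this stronger property form a full subcategory which contains all $\cV$-categories. Main Theorem therefore holds for them as well.

\subsection{Examples}

An $A_\infty$-pre-category with h-flat morphism complexes over a ring $k$ gives a $D(k)$-pre-category. To see this, replace the directed $A_\infty$-category of each transversal sequence by its dg envelope, which is a functorial operation. The same applies to filtered complexes.

\begin{example}\label{metric}
Let $(S,\rho)$ be a metric space without isolated points, and let $T$ consist of the sequences of distinct points. Following Lawvere \cite{Lw}, put
\[
\cC(x,y)=q^{\rho(x,y)}\Lambda_0,
\]
with multiplication as composition, and take $\cV=D(\Lambda_0)^a$. Composition with the generator $w$ of $\cC(x,y)$ is an injection $\cC(y,z)\to\cC(x,z)$ with cokernel $\Lambda_0/q^c$, where
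\[
c=\rho(x,y)+\rho(y,z)-\rho(x,z)\le2\rho(x,y).
\]
The same bound holds on the other side, so $w$ is a $2\rho(x,y)$-quasi-isomorphism, and $\cC$ is a $\cV$-pre-category. Since $c>0$ for $z$ close to $x$, there are no exact quasi-isomorphisms at all.

Now work in $D(\Lambda_0)$ itself, where \eqref{continuity} is not an equivalence. We can complete $\cC$ by putting $\Hom(x,x)=\Lambda_0$. We can also take the trivial square-zero extension of this category which adds the residue field to each $\Hom(x,x)$. These two categories are not equivalent, although they have the same transversal part and $w$ is a $2\rho(x,y)$-quasi-isomorphism in both.
\end{example}

\begin{example}
The motivating example is formed by the closed exact Lagrangian branes in a Liouville domain, with the sequences in general position as transversal sequences. Polygon counts without Hamiltonian terms respect the action filtration. By the usual action estimates (see \cite{KiSh}), the continuation element from $L$ to a small Hamiltonian perturbation of $L$ is an $\ep$-quasi-isomorphism with small $\ep$, after a small change of primitive. We quote this input only as motivation, and no proof below depends on it.
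\end{example}

\section{Main Theorem}
\label{main}

\begin{theo}\label{main_theo}
1) The functor $\Cat_\cV\to\Pre_\cV$ has a left adjoint $\cC\mapsto\widehat\cC$. The unit $\cC\to\widehat\cC$ is the identity on objects and an equivalence on the morphism objects of transversal pairs. It takes $\ep$-quasi-isomorphisms to $4\ep$-quasi-isomorphisms.

2) The functor $\Cat_\cV\to\Pre_\cV$ is fully faithful.

3) It induces an equivalence between the localizations of these two $\infty$-categories at the quasi-equivalences.
\end{theo}

Fix a $\cV$-pre-category $\cC$ with objects $S$ and transversality structure $T$. Until Subsection \ref{proof}, quasi-isomorphisms between objects of $\cC$ are always understood in $\cC$, even when we work with a subset of objects.

\subsection{The countable case}
\label{countable}

For each finite family of transversal sequences, each object $X$ and each $n\ge1$, choose a $2^{-n}$-quasi-isomorphism $X\to X_+$ as in the approximate extension property. Call a subset $S'\subset S$ \emph{saturated} if it is countable and closed under these choices. Each countable subset lies in a saturated one, as one sees by adding the chosen objects countably many times. So the saturated subsets form a filtered poset with union $S$.

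Let $S'$ be saturated, let $T'\subset T$ consist of the sequences in $S'$, and put $\cU=U(T')$. We call a functor $\cU\to\cB$ continuous if it is continuous on the quasi-isomorphisms between objects of $S'$.

\begin{prop}\label{count}
There is a functor $j:\cU\to\widehat\cU$ of $\cV$-categories, which is the identity on objects, with the following properties.

a) The map $\cC(X,Y)\to\widehat\cU(X,Y)$ is an equivalence for $(X,Y)\in T'$.

b) For each $\ep$-quasi-isomorphism $w$, the map $h_{jw}$ is a $4\ep$-equivalence.

c) For each $\cV$-category $\cB$, the map $\Map(\widehat\cU,\cB)\to\Map(\cU,\cB)$ is an equivalence onto the union of the components of continuous functors.
\end{prop}

\subsection{Cones}
\label{cones}

The morphism objects of an envelope are complicated in general, because they contain all formal compositions. They are simple when the target is in general position with respect to everything else. For a semi-simplicial set $K$, let $K*z$ be the cone obtained by adding a new last vertex $z$.

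\begin{lemma}\label{cone}
For any map $K*z\to T$ and any vertex $x$ of $K$, the map $\cC(x,z)\to U(K*z)(x,z)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $I$ be the category of simplices of $K$, including the empty simplex. The functor $\sigma\mapsto\sigma*z$ from $I$ to the category of simplices of $K*z$ has a left adjoint, which deletes $z$. So it is cofinal, and by (E2)
\[
\cP(U(K*z))\simeq\lim_{\sigma\in I^{op}}\cP(\cC_{\sigma*z}).
\]
The functors between the categories $\cC_{\sigma*z}$ are fully faithful and preserve $z$. Hence the presheaves $h_z$ on these categories are compatible with restriction. They define a presheaf $M$ on $U(K*z)$ with $M(x)=\cC(x,z)$. For any presheaf $M'$ we have
\[
\uHom(M,M')\simeq\lim_{\sigma\in I^{op}}M'(z)\simeq M'(z),
\]
because $I$ has an initial object. Thus $M\simeq h_z$.
\end{proof}

\subsection{Main Lemma}
\label{main_lemma}

Put $\ep_n=2^{-n}$ and $\delta_n=2^{1-n}$, so that $\delta_n-\delta_{n+1}=\ep_n$.

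\begin{lemma}\label{tower}
For each $Y\in S'$ there is a map $\eta_Y:h_Y\to\widetilde h_Y$ in $\cP(\cU)$ with the following properties.

a) For $(X,Y)\in T'$, the composition $\cC(X,Y)\to\cU(X,Y)\to\widetilde h_Y(X)$ is an equivalence.

b) For each $\ep$-quasi-isomorphism $w$ between objects of $S'$, the map $\widetilde h_Y(w)$ is a $2\ep$-equivalence.

c) The map $\eta_Y$ is a sequential colimit of maps $h_{w_n}(-\delta_n)$, where $w_n:Y\to z_n$ is an $\ep_n$-quasi-isomorphism and $z_n\in S'$.
\end{lemma}

\begin{proof}
The set $T'$ is countable and $S'$ is saturated. So we can choose inductively finite semi-simplicial subsets $K_1\subset K_2\subset\cdots$, containing $Y$ and with union $T'$, and $\ep_n$-quasi-isomorphisms $w_n:Y\to z_n$, such that $(\sigma,z_n)$ lies in $K_{n+1}$ for each simplex $\sigma$ of $K_n$.

Let $L_n=K_n*z_n$ be the abstract cone, and put $\cU_n=U(L_n)$. We have maps $K_n\to L_n\to K_{n+1}$. Hence $T'=\colim L_n$ and $\cU=\colim\cU_n$. By Lemma \ref{cone},
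\begin{equation}\label{apex}
\cU_n(X,z_n)\simeq\cC(X,z_n)\qquad\text{for all vertices $X$ of $K_n$},
\end{equation}
where $z_n$ denotes the apex.

The triple $(Y,z_n,z_{n+1})$ is a simplex of $L_{n+1}$. Therefore composition with $w_n$ is an $\ep_n$-equivalence $\cC(z_n,z_{n+1})\to\cC(Y,z_{n+1})$. By Lemma \ref{epsilon}, 5), the element $\theta^{\ep_n}w_{n+1}$ lifts along it. The lift gives a commutative square in $\cP(\cU_{n+1})$:
\begin{equation}\label{square}
\begin{CD}
h_Y(-\delta_n) @>{\theta^{\ep_n}}>> h_Y(-\delta_{n+1})\\
@V{w_n}VV @VV{w_{n+1}}V\\
h_{z_n}(-\delta_n) @>>> h_{z_{n+1}}(-\delta_{n+1}).
\end{CD}
\end{equation}
Push these squares forward to $\cP(\cU)$. A sequence of squares defines a sequential diagram of arrows, with no further coherence required. By \eqref{continuity}, the colimit of the upper row is $h_Y$. Define $\widetilde h_Y$ to be the colimit of the lower row, and $\eta_Y$ to be the induced map. This gives c).

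We now evaluate $\widetilde h_Y$ at an object $X$. The diagonal is cofinal in the poset of pairs $m\ge n$, so (E1) and \eqref{apex} give
\begin{equation}\label{value}
\begin{aligned}
\widetilde h_Y(X)&\simeq\colim_n\,\colim_{m\ge n}\ \cU_m(X,z_n)(-\delta_n)\\
&\simeq\colim_n\ \cU_n(X,z_n)(-\delta_n)\simeq\colim_n\ \cC(X,z_n)(-\delta_n).
\end{aligned}
\end{equation}
Here $n$ ranges over the indices with $X\in K_n$.

Let $w:X\to X'$ be an $\ep$-quasi-isomorphism. For large $n$, the triple $(X,X',z_n)$ is a simplex of $L_n$. By \eqref{value}, the map $\widetilde h_Y(w)$ is a colimit of twists of the $\ep$-equivalences $\cC(w,z_n)$. This proves b).

Let $(X,Y)\in T'$. For large $n$, the triple $(X,Y,z_n)$ is a simplex of $L_n$. By \eqref{square} and \eqref{value}, the map in a) is the colimit of the maps
\[
\cC(X,Y)(-\delta_n)\longrightarrow\cC(X,z_n)(-\delta_n)
\]
given by composition with $w_n$. They are $\ep_n$-equivalences, so their colimit is an equivalence.
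\end{proof}

\subsection{Construction of the completion}
\label{completion}

\begin{proof}[Proof of Proposition \ref{count}]
Call $M\in\cP(\cU)$ \emph{local} if $\uHom(\eta_Y,M)$ is an equivalence for all $Y\in S'$. Local presheaves form the Bousfield localization of $\cP(\cU)$ at the maps $A\otimes\eta_Y$, $A\in\cV$. They form a $\cV$-module, and the localization functor $\ell$ is linear.

Each $\widetilde h_X$ is local. Indeed, by Lemma \ref{tower} c), the map $\uHom(\eta_Y,\widetilde h_X)$ is the limit of the maps $\widetilde h_X(w_n)(\delta_n)$. By Lemma \ref{tower} b), these are $2\ep_n$-equivalences. It follows that $\ell h_Y\simeq\widetilde h_Y$.

Let $\widehat\cU$ be the $\cV$-category with objects $S'$ and morphism objects
\[
\widehat\cU(X,Y)=\uHom(\ell h_X,\ell h_Y)\simeq\widetilde h_Y(X).
\]
Let $j$ be induced by $\ell$ and the Yoneda embedding. Then $j^*h_Y\simeq\widetilde h_Y$, and the unit $h_Y\to j^*j_!h_Y$ is $\eta_Y$. Property a) is Lemma \ref{tower} a). Property b) follows from Lemma \ref{tower} b) and Lemma \ref{one_side}. In particular, $j$ is continuous.

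Next we observe that
\begin{equation}\label{converge}
\text{$F_!\eta_Y$ is an equivalence for every continuous }F:\cU\to\cB .
\end{equation}
Indeed, by continuity and Lemma \ref{one_side}, the maps $h_{Fw_n}$ are $\ep'_n$-equivalences for large $n$, with $\ep'_n\to0$. The map $F_!\eta_Y$ is the colimit of their twists.

Apply \eqref{converge} to $F=j$. By the triangle identity, the counit $j_!j^*h_Y\to h_Y$ is an equivalence. Both $j_!$ and $j^*$ are linear, and the $h_Y$ generate $\cP(\widehat\cU)$. So the counit is always an equivalence, and $j_!$ is a linear Bousfield localization. A linear functor out of $\cP(\cU)$ factors through $j_!$, and then uniquely, if and only if it inverts all units $M\to j^*j_!M$. Since $j^*j_!$ is linear, it suffices to check this for representable $M$, that is, for the maps $\eta_Y$.

Now let $\cB$ be a $\cV$-category. The functor $j$ is the identity on objects and $\cB\to\cP(\cB)$ is fully faithful. Hence (E2) identifies $\Map(\widehat\cU,\cB)$ with the union of those components of $\Map(\cU,\cB)$ on which $F_!$ inverts all $\eta_Y$. By \eqref{converge}, these include the continuous functors. Conversely, by b) a functor which factors through $j$ is continuous. This proves c).
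\end{proof}

\subsection{Proof of Main Theorem}
\label{proof}

\begin{proof}[Proof of Theorem \ref{main_theo}]
1) For each saturated $S'$, Proposition \ref{count} gives a category $\widehat{U(T')}$ which corepresents a subfunctor of $\Map(U(T'),-)$. These subfunctors are preserved by restriction to smaller saturated subsets. So the categories $\widehat{U(T')}$ form a filtered diagram. Let $\widehat\cC$ be its colimit. It has objects $S$ and receives a functor from $U(T)=\colim U(T')$.

By Proposition \ref{count} a) and (E1), the map $\cC(X,Y)\to\widehat\cC(X,Y)$ is an equivalence for each transversal pair.

By \eqref{envelope} and Proposition \ref{count} c), $\Map(\widehat\cC,\cB)$ is the space of non-unital functors $F:\cC\to\cB$ which are continuous on every saturated subset. Every $\ep$-quasi-isomorphism $w$ has its endpoints in a saturated subset. By Proposition \ref{count} b), the map $h_{Fw}$ is then a $4\ep$-equivalence. This bound does not depend on the subset, so $F$ is continuous. The converse is clear. Thus
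\[
\Map_{\Cat_\cV}(\widehat\cC,\cB)\simeq\Map_{\Pre_\cV}(\cC,\cB).
\]
Taking $\cB=\widehat\cC$ gives the assertion about quasi-isomorphisms.

2) Let $\cA$ be a $\cV$-category. All pairs of its objects are transversal. So 1) and the triangle identity show that the counit $\widehat\cA\to\cA$ is the identity on objects and an equivalence on all morphism objects.

3) The unit and counit are quasi-equivalences. It remains to show that $\widehat F:\widehat\cC\to\widehat\cD$ is a quasi-equivalence whenever $F:\cC\to\cD$ is one. Density follows from the last assertion of 1).

Let $X,Y$ be arbitrary objects of $\cC$ and let $\ep>0$. Choose an $\ep$-quasi-isomorphism $w:Y\to Y_+$ with $(X,Y_+)$ transversal. Consider the square
\[
\begin{CD}
\widehat\cC(X,Y) @>>> \widehat\cC(X,Y_+)\\
@VVV @VVV\\
\widehat\cD(FX,FY) @>>> \widehat\cD(FX,FY_+).
\end{CD}
\]
The right arrow is an equivalence by 1). The map $h_w$ is a $4\ep$-equivalence in $\cP(\widehat\cC)$, so both horizontal arrows are $4\ep$-equivalences. Hence the left arrow is an $8\ep$-equivalence. Since $\ep$ is arbitrary, it is an equivalence.
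\end{proof}

\begin{cor}\label{reconstruct}
Let $\cA$ be a $\cV$-category, and let $T$ be a transversality structure on a set $S$ of its objects. Suppose that for each object $X$ of $\cA$, each finite family $\sigma_i\in T$ and each $\ep>0$, there is an $\ep$-quasi-isomorphism $X\to X_+$ in $\cA$ with $X_+\in S$ and all $(\sigma_i,X_+)\in T$.

Then the completion of the transversal part $\cA_T$ is the full subcategory of $\cA$ on $S$. In particular, this subcategory is determined by $\cA_T$, and continuous functors defined on $\cA_T$ extend to it uniquely.
\end{cor}

\begin{proof}
Clearly $\cA_T$ is a $\cV$-pre-category. Let $w:X\to Y$ be an $\ep$-quasi-isomorphism in $\cA_T$, and let $Z$ be any object of $\cA$. Choose an $(\ep/2)$-quasi-isomorphism $Z\to Z_+$ in $\cA$ with $(X,Y,Z_+)\in T$. Comparing $\cA(w,Z)$ with $\cA(w,Z_+)$, we see that the former is a $2\ep$-equivalence. By Lemma \ref{one_side}, the inclusion $\cA_T\to\cA$ is continuous. It is therefore a quasi-equivalence, and the proof of 3) above shows that $\widehat{\cA_T}\to\cA$ is fully faithful.
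\end{proof}

\section{Cyclic pre-categories}
\label{cyclic}

In this section $k$ is a field. All $A_\infty$-(pre-)categories are small and $\Z$-graded, and we use the definitions of \cite[Section 2]{E}. In particular, the extension property is exact and two-sided, and categories are weakly unital. We quote three facts.

(F1) \cite[Section 3.2]{E}. A pre-category has a minimal model with the same transversal sequences, and there are quasi-equivalences between the two in both directions.

(F2) \cite[Section 3.7]{E}. A pre-category admits a quasi-equivalence to an $A_\infty$-category.

(F3) \cite[Theorem 2.9]{Se1}. An $A_\infty$-category $\cA$ admits quasi-equivalences $\cA_0\to\cA\to\cA_0$ with composition the identity, where $\cA_0$ is minimal and has one object in each isomorphism class. A quasi-equivalence between two such categories $\cA_0$ is an isomorphism.

A family of multilinear maps $f_n$ of degrees $1-n$ on transversal sequences, with $f_1$ invertible, is called a \emph{formal isomorphism}. An $A_\infty$-structure can be transported along it.

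Call a pre-category \emph{unordered} if permutations of transversal sequences are transversal. Call it \emph{simple} if moreover the entries of each transversal sequence are distinct. Categories are unordered.

Let $\cA$ be an $A_\infty$-category, and let $T$ be a permutation-invariant transversality structure on a set $S$. A map $F:S\to\Ob\cA$ is \emph{generic} if, for each finite family $\sigma_i\in T$ and each $A\in\Ob\cA$, there is $X\in S$ with $FX\cong A$ and all $(\sigma_i,X)\in T$. In this case the pullback $F^*\cA$ is a pre-category. Its quasi-isomorphisms are the closed morphisms which are invertible in $H^0(\cA)$, and $F^*\cA\to\cA$ is a quasi-equivalence. Conversely, any quasi-equivalence $F:\cC\to\cA$ from an unordered pre-category is generic on objects. It factors through $\cC\to F^*\cA$, and this functor is an isomorphism if $\cC$ and $\cA$ are minimal.

\subsection{Cyclic words}

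Let $\cC$ be unordered. Put $E(X,Y)=\Hom(X,Y)[1]$, and write the products as maps $b_j$ of degree one. All signs are given by the Koszul rule. For $n\ge2$ put
\[
W_n=\bigoplus_{(X_0,\dots,X_{n-1})\text{ transversal}}
E(X_0,X_1)\otimes E(X_1,X_2)\otimes\dots\otimes E(X_{n-1},X_0),
\]
and let $W=\bigoplus_{n\ge2}W_n$. Let $t$ move the last letter to the front, and put $N=1+t+\dots+t^{n-1}$ on $W_n$.

Picture a word as a circle, with objects at the vertices and letters on the edges. The differential $b'$ applies some $b_j$ to an arc which does not contain $X_0$ in its interior. The differential $b$ applies $b_j$ to an arbitrary arc; the new first letter is the one which contains the old first letter. A functor acts in the same two ways, by cutting the circle into arcs and applying its components to them. Words of length one are discarded, so only transversal products are used. We have the standard identities $b'N=Nb$ and $b(1-t)=(1-t)b'$, and both $N$ and $1-t$ commute with functors.

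Let $\Omega(\cC)$ be the direct sum totalization of
\[
(W,b')\xleftarrow{\ N\ }(W,b)\xleftarrow{1-t}(W,b')\xleftarrow{\ N\ }\cdots,
\]
with columns numbered from $0$. Put $\overline\Omega(\cC)=(W/NW,b')$. Functionals on $\overline\Omega$ are the closed non-commutative $2$-forms of \cite{KS2}. Projection to column $0$ gives a natural map $\Omega\to\overline\Omega$.

\begin{lemma}\label{free}
If $\cC$ is simple, then $\ker N=\operatorname{im}(1-t)$ and $\ker(1-t)=\operatorname{im}N$ on $W$. The map $\Omega(\cC)\to\overline\Omega(\cC)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The group $\Z/n$ acts freely on the sequences of $n$ distinct objects. So $(W_n,b_1)$ is a complex induced from the trivial subgroup, and the $n$-th row is a split resolution of $W_n/NW_n$. Now use the filtration by length.
\end{proof}

For a category $\cA$, or a pullback of one, we can also keep the words of length one. Denote the resulting complexes by $W^+$ and $\Omega^+$. The row of length one is acyclic, since there $N=1$ and $1-t=0$. So $\Omega^+\to\Omega$ is a quasi-isomorphism.

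For a category, $(W^+,b')$ is acyclic, and the quotient of $\Omega^+$ by column $0$ is a shift of the cyclic bicomplex \cite[Chapter 2]{Lo}. We obtain
\begin{equation}\label{HC}
H^{d-2}\Omega(\cA)\cong HC_{-d}(\cA).
\end{equation}
Let $a\in E(X,Y)$ and $a'\in E(Y,X)$ be closed. The cycle $a\otimes a'$ in column $0$ of $\Omega$ lifts to the cycle $a\otimes a'\pm b_2(a,a')$ of $\Omega^+$, with the second term in column $1$. Therefore
\begin{equation}\label{pairing}
[a\otimes a']\longmapsto\pm[b_2(a,a')]\qquad\text{under \eqref{HC}.}
\end{equation}

\begin{defi}
A \emph{proper Calabi--Yau category} of degree $d$ is an $A_\infty$-category $\cA$ with finite-dimensional spaces $H^*\Hom(X,Y)$, together with a functional $\tau:HC_{-d}(\cA)\to k$ such that the pairings $\tau([b_2(a,a')])$ on cohomology are perfect. Equivalence is generated by the quasi-equivalences which preserve $\tau$.
\end{defi}

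By (F3), two equivalent Calabi--Yau categories are related by a single such quasi-equivalence, in either direction.

\begin{defi}
Let $\cC$ be unordered, with finite-dimensional morphism spaces. A \emph{strictly cyclic structure} of degree $d$ is a functional $\omega$ on $\overline\Omega(\cC)^{d-2}$ which vanishes on boundaries, is supported on words of length two, and pairs $E(X,Y)$ with $E(Y,X)$ perfectly. A \emph{cyclic pre-category} is a simple pre-category with such a structure. A functor $F:(\cC,\omega)\to(\cC',\omega')$ is \emph{cyclic} if $F^*\omega'=\omega$. Quasi-equivalence classes of cyclic pre-categories are generated by cyclic quasi-equivalences.
\end{defi}

Explicitly, $\omega$ is graded antisymmetric, and $\omega(b_n(a_1,\dots,a_n),a_{n+1})$ is invariant under rotation up to the Koszul sign. This is the usual notion of cyclicity. A strictly cyclic category is Calabi--Yau by \eqref{HC} and \eqref{pairing}.

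\subsection{Invariance of cyclic homology}

The next proof adapts to chains the resolution found by Efimov \cite[Section 3.4]{E}.

\begin{lemma}\label{invariance}
A quasi-equivalence of unordered pre-categories induces a quasi-isomorphism on $\Omega$.
\end{lemma}

\begin{proof}
By (F2) we may assume that the target is a category $\cA$. The functor $\cC\to F^*\cA$ induces a quasi-isomorphism, as one sees from the length filtration. It thus suffices to show that $W^+(F^*\cA)\to W^+(\cA)$ is a quasi-isomorphism for both $b$ and $b'$.

Using the length filtration again, we replace $\cA$ by its graded cohomology category $H$. We may also assume that $H$ is skeletal: choose a retraction to a skeleton, and apply the skeletal case both to it and to its composition with $F$.

Consider the simplicial set whose $n$-simplices are all sequences $e=(e_0,\dots,e_n)$ of objects of $H$. The cyclic bar construction
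\[
B(e)=H(e_0,e_1)\otimes\dots\otimes H(e_n,e_0)
\]
is a contravariant functor on its category of simplices. Let $P_e$ be the linearization of the covariant functor corepresented by $e$. It is projective, and $B\otimes P_e=B(e)$. Then $(W^+(F^*H),b)$ is $B\otimes Q_\bullet$, where
\[
Q_m=\bigoplus_{\sigma\text{ transversal of length }m+1}P_{F\sigma}.
\]

The value of $Q_\bullet$ at $e$ is the chain complex of the semi-simplicial set of pairs $(f,\sigma)$, where $f:[m]\to[n]$ is non-decreasing and $F\sigma=f^*e$. Given finitely many pairs, choose $X$ with $FX=e_0$ which is transversal to all their sequences $\sigma$. Putting $(0,X)$ in front cones off these pairs. Hence $Q_\bullet$ is a projective resolution of the constant functor $k$.

The same holds when all sequences of objects of $H$ are allowed, and our map is induced by a map between these two resolutions. This proves the assertion for $b$.

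The complex $(W^+(F^*H),b')$ is a direct sum over the objects $X_0$. Each summand is the cone of an augmentation $B'\otimes Q'_\bullet\to H(FX_0,FX_0)$. Here
\[
B'(e)=H(FX_0,e_0)\otimes\dots\otimes H(e_n,FX_0),
\]
and $Q'_\bullet$ is built from the sequences $\sigma$ with $(X_0,\sigma)$ transversal. The same argument shows that $Q'_\bullet$ is a resolution of $k$. So the summand is quasi-isomorphic to an augmented bar complex of $H$, which is acyclic. Thus both $b'$-complexes are acyclic.
\end{proof}

\begin{lemma}\label{gluing}
Let $F:\cC\to\cA$ and $F':\cC\to\cA'$ be quasi-equivalences from an unordered pre-category to categories. There are quasi-equivalences $\Phi:\cA\to\cB$ and $\Phi':\cA'\to\cB$ to a category $\cB$, such that $\Phi F$ and $\Phi'F'$ induce the same map on $H^*\Omega$.
\end{lemma}

\begin{proof}
By (F1) we may assume that $\cC$, $\cA$, $\cA'$ are minimal. Put $S=\Ob\cC$. Call a sequence in $\Ob\cA\sqcup S$ transversal if its subsequence of entries in $S$ is transversal or empty. Let $\cG$ be the pullback of $\cA$ along $\id\sqcup F$.

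Transport its structure along the formal isomorphism which is $F^*\cA\cong\cC$ on sequences in $S$ and the identity on all other sequences. Then $\cG$ contains $\cA$ and $\cC$ as full sub-pre-categories, with inclusions $i_\cA$ and $i_\cC$. There is a quasi-equivalence $r:\cG\to\cA$ with $ri_\cA=\id$ and $ri_\cC=F$. By Lemma \ref{invariance}, the functors $i_\cA$ and $r$ induce inverse maps on $H^*\Omega$. Hence $i_\cA F$ and $i_\cC$ induce the same map.

Define $\cG'$ in the same way from $\cA'$. Form the union $\cG\cup_\cC\cG'$, whose transversal sequences are those of $\cG$ and those of $\cG'$. A closed morphism between objects of $S$ is a quasi-isomorphism in $\cG$, or in $\cG'$, exactly when it is one in $\cC$. So both inclusions into the union preserve quasi-isomorphisms. The union has the extension property, since the new objects can always be chosen in $S$. The inclusions of $\cA$ and $\cA'$ into it are quasi-equivalences.

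By (F2), the union admits a quasi-equivalence to a category $\cB$. Its restrictions to $\cA$ and $\cA'$ are the required functors.
\end{proof}

\subsection{Darboux lemma}

\begin{lemma}\label{darboux}
Let $\cC$ be simple, with finite-dimensional morphism spaces. Let $\omega$ be a functional on $\overline\Omega(\cC)^{d-2}$ which vanishes on boundaries, and suppose that its component $\omega_2$ of length two is perfect. Then there are a cyclic pre-category $(\cC',\omega_2)$ and an isomorphism $f:\cC'\to\cC$ with $f_1=\id$ and $f^*\omega=\omega_2$.
\end{lemma}

\begin{proof}
Suppose that $\omega=\omega_2+\omega_n+(\text{longer terms})$, where $n\ge3$. Consider a formal isomorphism $\id+g$, where $g$ has $n-1$ arguments, and put
\[
\alpha(a_1,\dots,a_n)=\omega_2(g(a_1,\dots,a_{n-1}),a_n).
\]
Since $\omega_2$ is perfect, any functional $\alpha$ on $W_n^{d-2}$ arises in this way. Pullback along $\id+g$ does not change the components of length less than $n$. To $\omega_n$ it adds
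\[
\omega_2(g(a_1,\dots,a_{n-1}),a_n)+\omega_2(a_1,g(a_2,\dots,a_n)),
\]
which equals $\alpha\circ(1-t^{-1})$ by the antisymmetry of $\omega_2$.

The functional $\omega_n$ vanishes on $\operatorname{im}N$, and this is $\ker(1-t^{-1})$ by Lemma \ref{free}. So we can choose $\alpha$ to cancel $\omega_n$. The composition of these formal isomorphisms over all $n$ stabilizes in each arity. It gives $f$ with $f^*\omega=\omega_2$. Transport the $A_\infty$-structure along $f$ to obtain $\cC'$. Then $\omega_2$ vanishes on the boundaries of $\overline\Omega(\cC')$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of the first assertion of Theorem \ref{intro_cy}]
Let $(\cC,\omega)$ be cyclic, and choose a quasi-equivalence $F:\cC\to\cA$ to a category. Lemmas \ref{free} and \ref{invariance} give isomorphisms
\begin{equation}\label{comparison}
H^{d-2}\overline\Omega(\cC)\cong H^{d-2}\Omega(\cC)\cong H^{d-2}\Omega(\cA)\cong HC_{-d}(\cA).
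\end{equation}
So $\omega$ defines a functional $\tau$. By \eqref{pairing}, its pairing is perfect on the images of transversal pairs. Each pair of objects of $\cA$ is isomorphic to such an image, so $(\cA,\tau)$ is a proper Calabi--Yau category.

By Lemma \ref{gluing}, its equivalence class does not depend on $F$. If $G:\cC'\to\cC$ is a cyclic quasi-equivalence, then $FG$ gives the same $\tau$. Hence we have a well-defined map on equivalence classes.

\smallskip
\noindent{\bf Surjectivity.} Let $(\cA,\tau)$ be a proper Calabi--Yau category, which we may assume to be minimal. On $\Ob\cA\times\mathbb N$ declare all sequences of distinct elements to be transversal. The projection $F$ to $\Ob\cA$ is generic, and $F^*\cA$ is simple. By \eqref{comparison}, $\tau$ is represented by a functional $\omega$ on $\overline\Omega(F^*\cA)$ which vanishes on boundaries. By \eqref{pairing} and minimality, $\omega_2$ is perfect. Lemma \ref{darboux} gives the required cyclic pre-category.

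\smallskip
\noindent{\bf Injectivity.} Let $(\cC,\omega)$ and $(\cC',\omega')$ give equivalent Calabi--Yau categories. Pulling back the forms to minimal models and applying Lemma \ref{darboux}, we may assume that $\cC$ and $\cC'$ are minimal. By (F3), we then have quasi-equivalences $F:\cC\to\cA$ and $F':\cC'\to\cA$ to one minimal category, under which $\omega$ and $\omega'$ give the same $\tau$.

Call a sequence in $\Ob\cC\sqcup\Ob\cC'$ transversal if each of its two parts is transversal or empty. Let $\cJ$ be the pullback of $\cA$ along $F\sqcup F'$. It is simple and minimal. The quasi-equivalences $\cC\to\cJ\leftarrow\cC'$ are isomorphisms onto disjoint full sub-pre-categories. Therefore
\[
\overline\Omega(\cC)\oplus\overline\Omega(\cC')\longrightarrow\overline\Omega(\cJ)
\]
is an injective map of complexes.

Represent $\tau$ by a functional $\widetilde\omega$ on $\overline\Omega(\cJ)$. Its restriction differs from $(\omega,\omega')$ by a coboundary. Extend a primitive of this coboundary linearly to $\overline\Omega(\cJ)$ and correct $\widetilde\omega$, so that it restricts exactly to $(\omega,\omega')$. Its component of length two is perfect by \eqref{pairing}. Lemma \ref{darboux} now replaces $\cJ$ by an isomorphic cyclic pre-category, which receives cyclic quasi-equivalences from both $\cC$ and $\cC'$.
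\end{proof}

\subsection{Positive characteristic}

In characteristic zero, Lemmas \ref{free} and \ref{darboux} hold for categories as well, because the group algebras of $\Z/n$ are semisimple. So every proper Calabi--Yau category has a strictly cyclic minimal model, as in \cite{KS2}. The following proposition completes the proof of Theorem \ref{intro_cy}.

\begin{prop}
Let $k$ have characteristic $p>0$. For each $d$ there is a four-dimensional proper Calabi--Yau algebra of degree $d$ which is not equivalent to any strictly cyclic $A_\infty$-category.
\end{prop}

\begin{proof}
Choose an even integer $v$ and an integer $j\ge1$ with $pv-j=d-2$. Let $B=k[x]/(x^2)$ with $\deg x=v+1$. Let $I=kx$, a non-unital algebra with zero product. Let $A=B\oplus B^*[-d]$ be the trivial extension. It has a standard strictly cyclic structure which vanishes on $B$. Denote its functional on $HC_{-d}(A)$ by $\tau_0$.

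For $I$ we have $b=b'=0$ and $t=1$. In length $p$ we also have $N=p=0$. Thus the word $x^{\otimes p}$, placed in column $j$, is a cycle $\xi\in\Omega(I)^{d-2}$. The cyclic bicomplex of $I$ has zero differential in length $p$, and $j\ge1$. So $\xi$ gives a non-zero class in $HC_{-d}(I)$.

The map $HC(I)\to HC(B)$ is injective, since $B$ is obtained from $I$ by adjoining a unit \cite[Section 2.2]{Lo}. Choose a functional on $HC_{-d}(B)$ which is supported in degree $p$ with respect to $x$ and equals $1$ on $\xi$. Let $\gamma$ be its pullback along the retraction $A\to B$. It vanishes on words of length one, because $p\ge2$. Hence $\tau=\tau_0+\gamma$ is a proper Calabi--Yau structure on $A$, and $\tau(\xi)=1$.

Suppose that $(A,\tau)$ is equivalent to a strictly cyclic category $(\cA',\omega')$. By (F3), there is a quasi-equivalence $A\to\cA'$ which preserves the functionals. It takes $\xi$ to a chain in column $j$ of $\Omega(\cA')$. But the functional defined by $\omega'$ factors through $\overline\Omega(\cA')$, and so it vanishes on all columns except column $0$. Thus $\tau(\xi)=0$, a contradiction.
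\end{proof}

\begin{thebibliography}{GPS2}

\bibitem[AB]{AB} M.~Abouzaid, A.~Blumberg, Foundation of Floer homotopy theory I: Flow categories, arXiv:2404.03193.

\bibitem[AGV]{AGV} M.~Abouzaid, Y.~Groman, U.~Varolgunes, Fukaya category with supports, arXiv:2609.35565.

\bibitem[Am]{Am} G.~Ambrosioni, Filtered Fukaya categories, arXiv:2306.13600.

\bibitem[BM]{BM} S.~Ben-Moshe, Naturality of the $\infty$-categorical enriched Yoneda embedding, J. Pure Appl. Algebra 228 (2024).

\bibitem[BCZ]{BCZ} P.~Biran, O.~Cornea, J.~Zhang, Triangulation, persistence, and Fukaya categories, arXiv:2304.01785.

\bibitem[E]{E} A.~I.~Efimov, A proof of Kontsevich-Soibelman conjecture, arXiv preprint (2009); Sb. Math. 202 (2011).

\bibitem[Fu]{Fu} K.~Fukaya, Gromov--Hausdorff distance between filtered $A_\infty$ categories 1: Lagrangian Floer theory, arXiv:2106.06378.

\bibitem[GR]{GR} O.~Gabber, L.~Ramero, Almost ring theory, Lecture Notes in Math. 1800, Springer, 2003.

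\bibitem[Ga]{Ga} S.~Ganatra, Cyclic homology, $S^1$-equivariant Floer cohomology, and Calabi--Yau structures, arXiv:1912.13510.

\bibitem[GPS1]{GPS1} S.~Ganatra, J.~Pardon, V.~Shende, Covariantly functorial wrapped Floer theory on Liouville sectors, Publ. Math. IH\'ES 131 (2020).

\bibitem[GPS2]{GPS2} S.~Ganatra, J.~Pardon, V.~Shende, Sectorial descent for wrapped Fukaya categories, J. Amer. Math. Soc. 37 (2024).

\bibitem[GH]{GH} D.~Gepner, R.~Haugseng, Enriched $\infty$-categories via non-symmetric $\infty$-operads, Adv. Math. 279 (2015).

\bibitem[Ha]{Ha} A.~Hanlon, Monodromy of monomially admissible Fukaya--Seidel categories mirror to toric varieties, arXiv:1809.06001.

\bibitem[Hp]{Hp} Y.~Harpaz, Quasi-unital $\infty$-categories, Algebr. Geom. Topol. 15 (2015).

\bibitem[He]{He} H.~Heine, An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action, Adv. Math. 417 (2023).

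\bibitem[Hi]{Hi} V.~Hinich, Yoneda lemma for enriched $\infty$-categories, Adv. Math. 367 (2020).

\bibitem[KiSh]{KiSh} A.~Kislev, E.~Shelukhin, Bounds on spectral norms and barcodes, Geom. Topol. 25 (2021).

\bibitem[KS1]{KS1} M.~Kontsevich, Y.~Soibelman, Homological mirror symmetry and torus fibrations, in: Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001.

\bibitem[KS2]{KS2} M.~Kontsevich, Y.~Soibelman, Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry, in: Homological mirror symmetry, Lecture Notes in Phys. 757, Springer, 2009.

\bibitem[La]{La} T.~Large, Spectral Fukaya categories for Liouville manifolds, Ph.D. thesis, MIT, 2021.

\bibitem[Lw]{Lw} F.~W.~Lawvere, Metric spaces, generalized logic, and closed categories, Rend. Sem. Mat. Fis. Milano 43 (1973).

\bibitem[Lo]{Lo} J.-L.~Loday, Cyclic homology, Grundlehren Math. Wiss. 301, Springer, 1992.

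\bibitem[Mo]{Mo} H.~Morimura, On the abstract wrapped Floer setups, arXiv:2512.22755.

\bibitem[OT]{OT} Y.-G.~Oh, H.~L.~Tanaka, Infinity-categorical universal properties of quotients and localizations of A-infinity-categories, arXiv:2003.05806.

\bibitem[RS]{RS} B.~Richter, S.~Sagave, A strictly commutative model for the cochain algebra of a space, Compos. Math. 156 (2020).

\bibitem[Se1]{Se1} P.~Seidel, Fukaya categories and Picard--Lefschetz theory, European Mathematical Society, 2008.

\bibitem[Se2]{Se2} P.~Seidel, Fukaya $A_\infty$-structures associated to Lefschetz fibrations. VI, arXiv:1810.07119.

\end{thebibliography}

\end{document}
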